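\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Confdim}{Confdim}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\In}{In}

\title[Infinitely many geometries via barycentric subdivision]{One
barycentric subdivision, infinitely many geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jiming Ma. For every integral
homology 3-sphere $N$, there are closed aspherical 4-manifolds $M_k$ with
hyperbolic fundamental groups such that:
\begin{itemize}
\item The universal cover of $M_k$ is determined by $N$;
\item The Gromov boundary of $\pi_1(M_k)$ is the tree of manifolds
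associated to $N\sharp\overline{N}$;
\item The conformal dimension of this boundary tends to infinity with $k$.
\end{itemize}
In place of subdivisions built from the 600-cell, we use an ordinary
barycentric subdivision, with angles read off from the Coxeter diagram of
the symmetric group on five letters.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the following topological analogues of closed hyperbolic
manifolds, in the terminology of \cite{Ma}.

\begin{defn}
A \emph{topologically negatively curved manifold} is a closed aspherical
manifold whose fundamental group is infinite and Gromov hyperbolic. Its
\emph{geometry} is the quasi-isometry class of this group.
\end{defn}

Dimensions 2 and 3 carry one such geometry each, by uniformization and
geometrization. In dimension 4, the real and complex hyperbolic geometries
are distinguished by the conformal dimensions of their boundaries
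\cite{Pansu}, and the examples of Przytycki--\'Swi\k{a}tkowski \cite{PS} are
distinguished by the topology of their boundaries. Ma \cite{Ma} recently
showed that infinitely many geometries remain after both the boundary and
the universal cover have been fixed.

We reprove the two main theorems of \cite{Ma}. The first concerns Coxeter
groups. We obtain it with an explicit bound, and without assuming
orientability.

\begin{thm}\label{thm:confdim}
For every closed 3-manifold $N$ and every $k\geq3$, there is a hyperbolic
Coxeter group $W_k$ whose nerve is a triangulation $\mathcal{T}_k$ of $N$
(so that $W_k$ is 4-dimensional), and for which
\[
\Confdim(\partial W_k)\ \geq\ 1+\frac{\log(k-1)}{\log(2+\sqrt3)}.
\]
\end{thm}

The groups $W_k$ then give the result on 4-manifolds.

\begin{thm}\label{thm:main}
For every integral homology 3-sphere $N$, there are topologically
negatively curved 4-manifolds $M_k$, $k\geq3$, with the following
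properties:
\begin{itemize}
\item (Same universal cover) The universal cover of $M_k$ is homeomorphic
to a manifold $U_N$ independent of $k$. We have $U_N\cong\mathbb{R}^4$
exactly when $N\cong\mathbb{S}^3$;

\item (Same boundary) The boundary of $\pi_1(M_k)$ is homeomorphic to the
tree of manifolds $\chi(N\sharp\overline{N})$. It is a 3-manifold exactly
when $N\cong\mathbb{S}^3$;

\item (Hierarchies of subgroups) The group $\pi_1(M_k)$ has quasi-convex
hyperbolic subgroups $H_k<K_k$ such that $\partial H_k$ is the Menger curve
and $\partial K_k$ is the Pontryagin sphere;

\item (Infinitely many geometries) The conformal dimension of
$\partial\pi_1(M_k)$ tends to infinity with $k$. Hence the groups
$\pi_1(M_k)$ fall into infinitely many quasi-isometry classes.
\end{itemize}
\end{thm}

The general strategy is to place in the nerve a graph whose Coxeter group
has large conformal dimension. It was used for surface nerves by
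Field--Gupta--Lyman--Stark \cite[Theorem D]{FGLS}, on a suggestion of
Schreve, and in the right-angled case by Cashen--Dani--Schreve--Stark
\cite{CDSS}. Section 3 of \cite{CDSS} also uses embedded Bourdon buildings,
for another family of groups. In \cite{Ma} the strategy is carried out for
3-manifolds by a relative version of the subdivision of \cite{PS}. There
each tetrahedron is replaced by one of four blocks with 543 to 1163
tetrahedra, the empty triangles and squares of the result are classified,
and angles are assigned case by case.

Our contribution is to replace this construction by
Lemmas~\ref{lemma:cells} and~\ref{lemma:angles}. As in \cite{Ma}, the
groups are not right-angled, and the passage from groups to manifolds rests
on the work of Freedman \cite{Freedman}, Davis \cite{Davis83} and
\'Swi\k{a}tkowski \cite{Sw}. No result of \cite{Ma}, \cite{PS}, \cite{FGLS}
or \cite{CDSS} is used in the proofs.

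\medskip
\textbf{Outline of the proofs.} The nerve is the barycentric subdivision of
a cell decomposition of $N$, so its edges are the pairs of incident cells.
An edge receives the angle $\pi/2$ if the dimensions of the two cells
differ by one, and the angle $\pi/3$ otherwise. This rule has two
consequences:
\begin{itemize}
\item A chain of cells generates a subgroup of the symmetric group on five
letters. An empty square with four right angles arises only from two cells
that share two faces of codimension one. If there are no such cells, the
group is hyperbolic;
\item If $k$ vertices all lie on each of $k$ three-dimensional cells, then
these $2k$ cells span a complete bipartite graph with all angles $\pi/3$.
The Davis complex of this graph is a Bourdon building, whose conformal
dimension is known.
\end{itemize}
A suitable cell decomposition is obtained from a triangulation by erasing
the simplices inside $k$ balls.

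\medskip
\textbf{Outline of the paper.} Section~\ref{section:Coxeter} states the
results on Coxeter groups that we quote. Section~\ref{section:cells}
constructs the cell decomposition. Section~\ref{section:angles} assigns the
angles and proves Theorem~\ref{thm:confdim}. Theorem~\ref{thm:main} is
deduced in Section~\ref{section:main}.

\medskip
\textbf{Notations.} Throughout,
\begin{itemize}
\item $\Gamma_k$ is the complete bipartite graph with $k$ vertices on each
side;
\item $N$ carries a fixed PL structure, while 4-manifolds are topological;
\item $\Confdim Z$ is the infimum of the Hausdorff dimensions of the metric
spaces quasisymmetric to $Z$. For a hyperbolic group $G$, the number
$\Confdim(\partial G)$ is finite and is a quasi-isometry invariant of $G$
\cite[Chapter 3]{MT}.
\end{itemize}

\section{Coxeter groups}\label{section:Coxeter}

Let $(W,S)$ be a Coxeter system with $S$ finite. Write $m(s,t)$ for the
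order of $st$, write $\ell$ for the word length, and let $W_T$ be the
subgroup generated by $T\subset S$. The \emph{nerve} is the simplicial
complex whose simplices are the nonempty $T\subset S$ with $W_T$ finite.
The \emph{angle} of an edge $\{s,t\}$ is $\pi/m(s,t)$. The group $W$ acts
properly and cocompactly on its \emph{Davis complex}. This is a simply
connected cell complex whose vertex links are copies of the nerve, and in
which an edge $\{s,t\}$ of a link is the corner of a $2m(s,t)$-gon
\cite[Chapter 7]{DavisBook}.

For $T\subset S$, the pair $(W_T,T)$ is a Coxeter system whose nerve is the
full subcomplex spanned by $T$, and the inclusion $W_T\to W$ preserves word
length \cite[Section 4.1]{DavisBook}. So if $W$ is hyperbolic, then $W_T$
is quasi-convex and hyperbolic, and $\partial W_T$ embeds
quasisymmetrically in $\partial W$. In particular \cite{MT},
\begin{equation}\label{eq:monotone}
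\Confdim(\partial W)\geq\Confdim(\partial W_T).
\end{equation}

\begin{thm}[{Moussong \cite{Moussong}; see
\cite[Corollary 12.6.3]{DavisBook}}]\label{thm:Moussong}
The group $W$ is hyperbolic if and only if neither of the following exists:
\begin{enumerate}
\item a subset $T\subset S$ with $|T|\geq3$ such that $(W_T,T)$ is
irreducible affine;
\item disjoint subsets $T_1,T_2\subset S$ such that $W_{T_1}$ and $W_{T_2}$
are infinite and $m(s,t)=2$ for all $s\in T_1$ and $t\in T_2$.
\end{enumerate}
\end{thm}

\begin{thm}[{Bourdon \cite{Bourdon}}]\label{thm:Bourdon}
For $p\geq5$ and $k\geq3$, there is up to isomorphism exactly one simply
connected polygonal complex $I_{p,k}$ whose 2-cells are $p$-gons and whose
vertex links are copies of $\Gamma_k$. It is Gromov hyperbolic, its
boundary is the Menger curve, and
\[
\Confdim(\partial I_{p,k})=1+\frac{\log(k-1)}{\arccosh\frac{p-2}{2}}.
\]
\end{thm}

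Uniqueness is \cite[Proposition 2.2.1]{Bourdon}; for the topology of the
boundary see also \cite{DO}. It is well known that these buildings occur as
Davis complexes when $p$ is even; compare \cite[Section 5.1.1]{Thomas}.

For a closed connected oriented manifold $Y$, let $\chi(Y)$ be Jakobsche's
tree of manifolds \cite{Jakobsche}, an inverse limit of connected sums of
copies of $Y$. The next result extends work of Fischer \cite{Fischer} to
groups that need not be right-angled.

\begin{thm}[{\'Swi\k{a}tkowski \cite[Theorem 2]{Sw}}]\label{thm:Sw}
If $W$ is hyperbolic and its nerve is a PL triangulation of a closed
connected oriented manifold $Y$, then
$\partial W\cong\chi(Y\sharp\overline{Y})$.
\end{thm}

We use three standard facts about these spaces; see \cite{Jakobsche} and
\cite[Section 1]{Sw}. If $Y$ is an orientable surface of positive genus,
then $\chi(Y)$ is the Pontryagin sphere. The space $\chi(\mathbb{S}^3)$ is
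$\mathbb{S}^3$. If $\dim Y=3$ and $G=\pi_1(Y)$, then the shape fundamental
group of $\chi(Y)$ is
\begin{equation}\label{eq:shape}
\varprojlim\,(G\leftarrow G*G\leftarrow G*G*G\leftarrow\cdots),
\end{equation}
where each map kills the last free factor.

\section{Embeddings of complete bipartite graphs in barycentric
subdivisions}\label{section:cells}

By a \emph{cell decomposition} of a closed PL manifold we mean a finite
regular CW structure whose closed cells are PL balls. The cells are ordered
by inclusion. The \emph{barycentric subdivision} has the cells as its
vertices and the chains of cells as its simplices. It is a PL triangulation
of the manifold.

\begin{lemma}\label{lemma:cells}
For every $k\geq3$, a closed 3-manifold $N$ has a cell decomposition
$\mathcal{C}$ such that:
\begin{enumerate}
\item\label{cells:1} Two distinct cells of the same dimension share at most
one face of codimension one;
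\item\label{cells:2} There are distinct vertices $a_1,\dots,a_k$ and
distinct 3-cells $B_1,\dots,B_k$ with $a_i\in B_j$ for all $i,j$;
\item\label{cells:3} Some full subcomplex of the barycentric subdivision is
a closed connected orientable surface of positive genus, and has all the
$a_i$ and $B_j$ among its vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\mathbb{S}^2$ as two $k$-gons glued along their boundaries. Let
$\Sigma\to\mathbb{S}^2$ be the $k$-fold cyclic cover branched over the $k$
vertices, with monodromy $1\in\mathbb{Z}/k$ around each of them. The
surface $\Sigma$ is connected and orientable. Its Euler characteristic is
$k-k^2+2k\leq0$, so its genus is positive. Each vertex has a single
preimage; call these $a_1,\dots,a_k$. One of the two $k$-gons lifts to
embedded disks $E_1,\dots,E_k$, any two of which meet exactly in the points
$a_1,\dots,a_k$ of their boundaries.

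Embed $\Sigma\times[-1,1]$ piecewise linearly in a 3-ball in $N$, identify
$\Sigma$ with $\Sigma\times\{0\}$, and put
\[
B_j=E_j\times[-1,1].
\]
These are PL 3-balls, and any two of them meet in $k$ arcs in their
boundaries. Triangulate $N$ so that $\Sigma$, the $B_j$ and the $a_i$ are
subcomplexes. After a barycentric subdivision, each $B_j$ is a full
subcomplex. Let $\mathcal{C}$ consist of the balls $B_j$ and of all
simplices that miss $\bigcup_j\Int B_j$. This is a cell decomposition of
$N$, and it satisfies (\ref{cells:2}).

Condition (\ref{cells:1}) holds for any two simplices. Two of the balls
$B_j$ share no triangle. A tetrahedron with two triangles in $B_j$ has all
four vertices in $B_j$. By fullness it lies in $B_j$, so it is not a cell
of $\mathcal{C}$. This proves (\ref{cells:1}).

The simplices of $\mathcal{C}$ lying in $\Sigma$, together with the disks
$E_j=B_j\cap\Sigma$, form a cell decomposition of $\Sigma$. Such a simplex
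lies in $E_j$ if and only if it lies in $B_j$. So replacing each $E_j$ by
$B_j$ identifies the poset of cells of $\Sigma$ with a subset of
$\mathcal{C}$, with the induced order. The full subcomplex spanned by this
subset is therefore isomorphic to the barycentric subdivision of $\Sigma$.
This proves (\ref{cells:3}).
\end{proof}

\section{Assigning angles to edges of barycentric
subdivisions}\label{section:angles}

Let $S$ be the set of cells of a cell decomposition $\mathcal{C}$ of $N$.
Call two cells \emph{incident} if one is a face of the other. Define a
Coxeter system $(W,S)$ by setting, for $s\neq t$,
\[
m(s,t)=
\begin{cases}
2 & \text{if $s,t$ are incident and } |\dim s-\dim t|=1,\\
3 & \text{if $s,t$ are incident and } |\dim s-\dim t|\geq2,\\
\infty & \text{if $s,t$ are not incident.}
\end{cases}
\]

\begin{lemma}\label{lemma:angles}
The nerve of $(W,S)$ is the barycentric subdivision of $\mathcal{C}$. If
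$\mathcal{C}$ satisfies condition (\ref{cells:1}) of
Lemma~\ref{lemma:cells}, then $W$ is hyperbolic.
\end{lemma}

\begin{proof}
If $T\subset S$ is not a chain, it contains a pair with $m=\infty$, so
$W_T$ is infinite. If $T$ is a chain, its cells have distinct dimensions.
The pairs of dimensions that differ by at least two are $\{0,2\}$,
$\{0,3\}$ and $\{1,3\}$. So the Coxeter diagram of $T$ is an induced
subdiagram of
\[
2\ \text{---}\ 0\ \text{---}\ 3\ \text{---}\ 1.
\]
This is the diagram $A_4$ of the symmetric group on five letters. Hence
$W_T$ is finite, and the nerve is as claimed.

Now we apply Theorem~\ref{thm:Moussong}. In an irreducible affine system of
rank at least three, all the $m(s,t)$ are finite. Such a subset $T$ would
be a chain, and $W_T$ would be finite. So the first obstruction does not
occur.

Suppose $T_1,T_2$ are as in the second obstruction. Neither is a chain, so
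there are non-incident cells $s,s'\in T_1$ and non-incident cells
$t,t'\in T_2$. Each of $s,s'$ is incident to each of $t,t'$, with
dimensions differing by one. By symmetry, assume $s\subset t$. Then
$s'\subset t$, since otherwise $s\subset t\subset s'$. It follows that $t'$
is contained in neither $s$ nor $s'$, since otherwise $t'\subset t$. Thus
$s$ and $s'$ are faces of codimension one of both $t$ and $t'$, which
contradicts condition (\ref{cells:1}).
\end{proof}

\textbf{Proof of Theorem~\ref{thm:confdim}.}
Take $\mathcal{C}$ from Lemma~\ref{lemma:cells}, let $\mathcal{T}_k$ be its
barycentric subdivision, and let $W_k$ be the group defined above. By
Lemma~\ref{lemma:angles}, $W_k$ is hyperbolic with nerve $\mathcal{T}_k$.

Let $\widehat H_k<W_k$ be generated by $a_1,\dots,a_k,B_1,\dots,B_k$. Its
nerve is $\Gamma_k$, and $m(a_i,B_j)=3$ for all $i,j$. So its Davis complex
is a simply connected complex of hexagons with vertex links $\Gamma_k$. By
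Theorem~\ref{thm:Bourdon}, this complex is $I_{6,k}$. Since
$\arccosh2=\log(2+\sqrt3)$, the required bound follows from
\eqref{eq:monotone}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

We first recall the construction of Davis. Let $N$ be an integral homology
3-sphere. By Freedman \cite[Theorem $1.4'$]{Freedman}, it bounds a compact
contractible 4-manifold $Q$. Fix one such $Q$ and an orientation of it,
taking the 4-ball when $N=\mathbb{S}^3$.

Let $(W,S)$ be any Coxeter system whose nerve is a PL triangulation of $N$.
For $s\in S$, let $Q_s\subset N$ be the closed star of $s$ in the
barycentric subdivision of the nerve. For $x\in Q$, put
$S(x)=\{s: x\in Q_s\}$, and define
\[
U(W)=(W\times Q)/\!\sim,\qquad
(w,x)\sim(v,x)\iff w^{-1}v\in W_{S(x)}.
\]
By \cite{Davis83} (see also \cite[Chapter 10]{DavisBook}), $U(W)$ is a
contractible 4-manifold without boundary, on which $W$ acts properly and
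cocompactly. The \emph{chambers} $wQ$ form a locally finite family. Each
$s\in S$ acts as a reflection, so $w$ preserves orientation if and only if
$\ell(w)$ is even.

We need to know that $U(W)$ does not depend on $W$. This is due to Ancel
and Siebenmann \cite{AS}, who identified such manifolds with the interior
of an infinite boundary connected sum
$Q\natural\overline Q\natural Q\natural\cdots$; see the account in
\cite{Guilbault}. Since \cite{AS} is only an abstract, we give a proof in
the next two lemmas. The first is the chamber-by-chamber argument of
\cite{Davis83}, arranged so that the orientations alternate.

\begin{lemma}\label{lemma:order}
There is an enumeration $w_1=1,w_2,\dots$ of $W$, with
$\ell(w_n)\equiv n-1\pmod 2$, such that each
$P_n=w_1Q\cup\dots\cup w_nQ$ meets $w_{n+1}Q$ in a PL 3-ball
$D_n\subset w_{n+1}N$.
\end{lemma}

\begin{proof}
Put $\In(w)=\{s\in S:\ell(ws)<\ell(w)\}$. We use two standard facts
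\cite[Sections 4.3 and 4.7]{DavisBook}. For $w\neq1$, the set $\In(w)$ is a
simplex of the nerve. If $T\cap\In(w)=\emptyset$, then
$\ell(wu)=\ell(w)+\ell(u)$ for all $u\in W_T$.

Call a nonempty set $I\subset W$ \emph{initial} if $vs\in I$ whenever
$v\in I$ and $s\in\In(v)$. If $w\notin I$, and both $I$ and $I\cup\{w\}$
are initial, then
\begin{equation}\label{eq:ball}
wQ\cap\bigcup_{v\in I}vQ=\bigcup_{s\in\In(w)}wQ_s.
\end{equation}
Indeed, for $s\in\In(w)$ we have $ws\in I$ and $wQ_s\subset wsQ$.
Conversely, if $(w,x)\sim(v,x)$ with $v\in I$, then $v\in wW_{S(x)}$. If
$S(x)$ missed $\In(w)$, some reduced word for $v$ would begin with a word
for $w$, forcing $w\in I$. This proves \eqref{eq:ball}. Its right side is a
regular neighborhood of a simplex in $wN$, hence a PL 3-ball.

Fix $r\in S$ and split $W$ into pairs $\{w,rw\}$ with
$\ell(rw)=\ell(w)+1$. List the pairs so that $\ell(w)$ is nondecreasing,
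and start with $w_1=1$, $w_2=r$. Suppose the union $I$ of the pairs used so
far is initial, and let $\{w,rw\}$ be the next pair. The set $I=rI$
contains every element shorter than $w$, so $I\cup\{w\}$ is initial. For
$s\in\In(rw)$, the exchange condition shows that $rws$ equals either $w$ or
$rw'$ with $\ell(w')<\ell(w)$. So $I\cup\{w,rw\}$ is initial too.

By \eqref{eq:ball}, we can attach first $wQ$ and then $rwQ$ along 3-balls.
Applying the reflection $r$, which preserves $\bigcup_{v\in I}vQ$, we see
that we can also attach first $rwQ$ and then $wQ$. Choose the order that
puts the element of even length first.
\end{proof}

By induction, $P_n$ is a compact 4-manifold, and $\partial P_n$ is a
connected PL 3-manifold which is a subcomplex of $\bigcup_w wN$. Indeed,
$\Int P_n$ is open in $U(W)$ by invariance of domain and misses the
interior of $w_{n+1}Q$. Hence $D_n\subset\partial P_n$, and $P_{n+1}$ is
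the boundary connected sum of $P_n$ and $w_{n+1}Q$ along $D_n$. By local
finiteness, the sets $\Int P_n$ exhaust $U(W)$.

\begin{lemma}\label{lemma:cover}
The homeomorphism type $U_N$ of $U(W)$ is independent of $W$. Moreover,
$U_N\cong\mathbb{R}^4$ if and only if $N\cong\mathbb{S}^3$.
\end{lemma}

\begin{proof}
We use the disk theorem \cite[Theorem 3.34]{RS}: two PL embeddings of a
3-ball in a closed connected oriented PL 3-manifold, with the same
orientation, are PL ambient isotopic. We also use that an isotopy of the
boundary of a compact manifold extends to an isotopy supported in an
arbitrarily thin collar \cite{Brown62}.

Let $W'$ be a second such group, and mark its data with primes. Let $Z_n$
be the union of the chambers contained in $\Int P_n$. The sets $Z_n$ are
compact and increasing, and their interiors cover $U(W)$. We construct
orientation-preserving homeomorphisms $h_n\colon P_n\to P'_n$, PL on the
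boundary, starting with the identity $h_1$ of $Q$.

Suppose $h_n$ is given. The natural map
$g\colon w_{n+1}Q\to w'_{n+1}Q$ preserves orientation, because the two
lengths have the same parity. By the disk theorem, we may isotope $g$,
keeping it PL on the boundary, so that $g(D_n)=D'_n$. Then $g$ and $h_n$
restrict to PL embeddings $D_n\to\partial P'_n$ with the same orientation.
By the disk theorem again, there is a homeomorphism $\phi$ of $P'_n$,
isotopic to the identity and PL on the boundary, with $\phi h_n=g$ on
$D_n$. Take $\phi$ to be supported in a collar that misses
$h_n(Z_n)\cup Z'_n$, and put $h_{n+1}=\phi h_n\cup g$.

We have $h_{n+1}=h_n$ on $Z_n$ and $h_{n+1}^{-1}=h_n^{-1}$ on $Z'_n$. So
$h_n$ and $h_n^{-1}$ stabilize on compact sets, and their limits are
mutually inverse homeomorphisms between $U(W)$ and $U(W')$.

If $N=\mathbb{S}^3$, then every $P_n$ is a 4-ball. Thus $U_N$ is an
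increasing union of open 4-cells, and so it is $\mathbb{R}^4$ by
\cite{Brown61}.

If $N\not\cong\mathbb{S}^3$, then $\pi_1(N)\neq1$ by Perelman's theorem
\cite{MorganTian}. Each $w_{n+1}Q$ retracts onto the ball $D_n$. Composing
these retractions gives a retraction $\rho$ of $V=U(W)\setminus\Int Q$ onto
$N$. As a cycle, $\partial P_n$ is the sum of the boundaries of its
chambers, so it is homologous to $N$ in $V$. Hence
$\rho\colon\partial P_n\to N$ has degree one, and is surjective on
fundamental groups. So every $\partial P_n$ contains a loop that is
essential in $V$. Since $\partial P_n$ eventually misses any given compact
set, $U_N$ is not simply connected at infinity, and it is not
$\mathbb{R}^4$.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:main}.}
Let $W_k$ be the group constructed in Section~\ref{section:angles}. It is
finitely generated and linear, so by Selberg's lemma it has a torsion-free
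subgroup $G_k$ of finite index. Then $M_k=U(W_k)/G_k$ is a closed
aspherical 4-manifold whose fundamental group $G_k$ is infinite and
hyperbolic. The first property is Lemma~\ref{lemma:cover}.

By Theorem~\ref{thm:Sw}, we have
$\partial G_k=\partial W_k\cong\chi(N\sharp\overline N)$. If
$N\cong\mathbb{S}^3$, this space is $\mathbb{S}^3$. Otherwise
$\pi_1(N\sharp\overline N)\neq1$, so all the maps in \eqref{eq:shape} are
surjective with nontrivial kernel, and the limit is uncountable. The shape
fundamental group of a compact manifold is its ordinary fundamental group,
which is countable. So in this case $\partial G_k$ is not a manifold. This
proves the second property.

Let $\widehat K_k<W_k$ be generated by the vertices of the surface in
Lemma~\ref{lemma:cells}(\ref{cells:3}). It contains the group
$\widehat H_k$ of Section~\ref{section:angles}, and both groups are
quasi-convex in $W_k$. The boundary of $\widehat H_k$ is the Menger curve
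by Theorem~\ref{thm:Bourdon}, and the boundary of $\widehat K_k$ is the
Pontryagin sphere by Theorem~\ref{thm:Sw}. The finite-index subgroups
$H_k=\widehat H_k\cap G_k$ and $K_k=\widehat K_k\cap G_k$ have the same
boundaries and are quasi-convex in $G_k$. This proves the third property.

Finally, $\Confdim(\partial G_k)=\Confdim(\partial W_k)$ tends to infinity
by Theorem~\ref{thm:confdim}. It is a finite quasi-isometry invariant, so
each quasi-isometry class contains $G_k$ for only finitely many $k$. \qed

\end{document}
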